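\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[french,british]{babel}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Affine vanishing and optimality]{Affine vanishing and the optimality of integral Monsky--Washnitzer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Integral Monsky--Washnitzer cohomology of a smooth affine variety vanishes above the dimension, and in general it is not finitely generated modulo torsion. We prove that the first property forces the second, for every integral structure on rigid cohomology with Zariski Mayer--Vietoris sequences. Under some further standard axioms, every class in the middle degree whose slopes are less than the dimension is infinitely $p$-divisible modulo torsion. We determine integral Monsky--Washnitzer cohomology modulo torsion in all degrees and find that it attains this bound.
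\end{abstract}

\selectlanguage{french}
\begin{abstract}
\noindent
Nous montrons qu'aucune structure enti\`ere sur la cohomologie rigide, munie de suites de Mayer--Vietoris et nulle sur les vari\'et\'es affines au-del\`a de la dimension, n'est de type fini modulo la torsion. Sous quelques axiomes usuels, nous minorons une telle structure en termes de pentes. La cohomologie de Monsky--Washnitzer enti\`ere atteint cette borne.
\end{abstract}
\selectlanguage{british}

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and put $K=W[1/p]$. All varieties in this note are integral and quasi-projective over $k$. For a smooth variety $X$, the rigid cohomology $H^i_{\rig}(X)$ is a finite-dimensional $K$-vector space with a bijective semilinear Frobenius $\varphi$. We write $H^i_{\rig}(X)_{\lambda}$ for its part of slope $\lambda$, and $H^i_{\rig}(X)_{<\lambda}$ for the sum of the parts of smaller slope.

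Suppose that $X=\Spec\bar A$, and let $A^\dagger$ be the weak completion of a smooth lift of $\bar A$ to $W$. Its complex of continuous differentials defines groups
$$
H^i_{\MW}(X/W)=H^i(\widetilde\Omega^\bullet_{A^\dagger/W}),\qquad H^i_{\MW}(X/W)\otimes_WK=H^i_{\rig}(X).
$$
They are globalised by the overconvergent de~Rham--Witt complex $W^\dagger\Omega^\bullet$ of Davis, Langer and Zink \cite{DLZ}. This is the following result \cite{ErtlSprang}, which completes \cite{DLZ} and \cite{DZB}.

\begin{thm*}[Ertl--Sprang]
The groups $H^i_{\MW}(X/W)$ are functorial in the smooth affine variety $X$, and they are functorially isomorphic to $H^i(X,W^\dagger\Omega^\bullet)$ for every $i$.
\end{thm*}

What one would like to have is a $p$-adic counterpart of \'etale cohomology with coefficients in $\mathbb{Z}_\ell$. Over an algebraically closed field, the latter has Mayer--Vietoris sequences, vanishes on an affine variety above the dimension, and is finitely generated. Overconvergent de~Rham--Witt cohomology has the first two of these properties. Concerning the third, two negative results are known \cite{ErtlShiho,AbeCrew}.

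\begin{thm*}[Ertl--Shiho]
There are smooth affine curves $X$ such that $H^1(X,W^\dagger\Omega^\bullet)$ is not finitely generated modulo torsion.
\end{thm*}

\begin{thm*}[Abe--Crew]
A finitely generated integral cohomology theory which agrees rationally with rigid cohomology cannot satisfy descent for finite \'etale coverings.
\end{thm*}

The first theorem concerns one particular complex, and the second can be avoided by passing to a coarser topology. Indeed, assuming resolution of singularities, Ertl, Shiho and Sprang \cite{ESS} and Merici \cite{Merici} construct a finitely generated theory with Nisnevich descent out of log crystalline cohomology. Annala, Hoyois and Iwasa \cite{AHI} extend the log crystalline cohomology of projective normal crossing pairs to all smooth varieties without this assumption. For recent developments concerning resolution itself, which we do not use, see \cite{PS}.

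These constructions do not address affine vanishing. In fact Antieau, Bhatt and Mathew \cite{ABM} found that integral crystalline cohomology can violate the weak Lefschetz theorem. This leaves open whether some other choice of lattices, or some subcomplex of $W^\dagger\Omega^\bullet$, has all three properties. We show that there is no such choice, and we measure exactly how much finiteness is lost in the middle degree.

By an \emph{integral structure} on a smooth variety $S$ we mean a sequence of presheaves of $W$-modules $\cH^i$ on the Zariski open subsets of $S$, with long exact Mayer--Vietoris sequences, together with isomorphisms of presheaves $\cH^i\otimes_WK\cong H^i_{\rig}$. Put
$$
\Lambda^i(U)=\operatorname{im}\bigl(\cH^i(U)\rightarrow H^i_{\rig}(U)\bigr)=\cH^i(U)/\text{torsion}.
$$
We say that \emph{affine vanishing} holds if $\cH^i(U)=0$ whenever $U$ is affine and $i>\dim U$. No comparison with crystalline cohomology, no product and no Frobenius action is required.

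In the first section we show that these few conditions already contradict finite generation. The idea is to cover one fixed punctured surface in infinitely many ways, using the graphs of the powers of Frobenius.

In the second section we consider \emph{integral theories}. These are integral structures defined on all smooth varieties which satisfy \'etale excision and are compatible with projective bundles and Frobenius twists. For them, affine vanishing forces the trace of Frobenius to be surjective in the middle degree, and this gives a lower bound in terms of slopes.

In the third section we prove the matching upper bound for the image $\Lambda^i_{\MW}(X)$ of $H^i_{\MW}(X/W)$ in rigid cohomology, by means of a Dwork operator. Together, the three sections give the following.

\begin{thm*}
\begin{enumerate}
\item Let $E$ be an elliptic curve over $k$ which is defined over a finite field. No integral structure on $E\times E$ with affine vanishing is finitely generated modulo torsion.
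\item In every integral theory with affine vanishing, and for every smooth affine variety $X$ of dimension $d$, one has
$$
\Lambda^d(X)\supset H^d_{\rig}(X)_{<d}.
$$
\item For every smooth affine variety $X$ and every $i\geqslant0$ there is a finitely generated $W$-lattice $L^i\subset H^i_{\rig}(X)_i$ such that
$$
\Lambda^i_{\MW}(X)=H^i_{\rig}(X)_{<i}\oplus L^i .
$$
\end{enumerate}
\end{thm*}

Thus, in the middle degree and up to torsion and commensurability, overconvergent de~Rham--Witt cohomology is the smallest integral theory with affine vanishing. We do not know whether (b) has an analogue below the middle degree.

\section{An obstruction on a product of curves}

We begin by listing what we need about rigid cohomology of smooth varieties, besides finiteness, Poincar\'e duality and the K\"unneth formula \cite{Berthelot,BerthelotPD}.

For a closed immersion $\iota\colon Z\rightarrow Y$ of smooth varieties of codimension $c$ there is a Gysin isomorphism
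$$
\iota_!\colon H^j_{\rig}(Z)\xrightarrow{\sim}H^{j+2c}_{Z,\rig}(Y).
$$
It commutes with \'etale pull-back and satisfies $\varphi\iota_!=p^c\iota_!\varphi$ \cite{Berthelot,Chiarellotto}. There are functorial push-forward maps $f_*$ for projective morphisms. The map $\iota_*$ is $\iota_!$ followed by forgetting the support, and $f_*f^*=\deg f$ if $f$ is finite and surjective. For projective varieties, $f_*$ is Poincar\'e dual to $f^*$. See \cite{CD,Deglise}.

Let $C$ be a smooth projective geometrically connected curve of genus $g\geqslant1$, with a rational point $o$. Assume that $C$ and $o$ are defined over a finite subfield $\bF_q\subset k$, and let $f\colon C\rightarrow C$ be the $k$-linear Frobenius, of degree $q$. We consider the surface $S=C\times C$, the open subset $S^\circ=S\setminus\{(o,o)\}$, and the curves
$$
D=C\times\{o\},\qquad \Gamma_n=\{(x,f^n(x))\mid x\in C\}\quad(n\geqslant1).
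$$
Put $U=S\setminus D$ and $V_n=S\setminus\Gamma_n$.

\begin{lem}\label{Lem:Cover}
For every $n$ one has $U\cup V_n=S^\circ$, and $U\cap V_n$ is affine.
\end{lem}

\begin{proof}
The map $f^n$ is bijective and fixes $o$, so $D$ and $\Gamma_n$ meet only in $(o,o)$. The second projection makes $U$ a projective family of curves over the affine curve $C\setminus\{o\}$. The divisor $\Gamma_n$ has degree $q^n$ on each fibre. It is therefore relatively ample, and its complement in $U$ is affine.
\end{proof}

Write $H=H^1_{\rig}(C)$. The Gysin sequence for the point $(o,o)$ shows that restriction from $S$ to $S^\circ$ is bijective in degree $3$. By the K\"unneth formula, the pair $(\pr_{1*},\pr_{2*})$ therefore gives an identification
$$
H^3_{\rig}(S^\circ)=H^3_{\rig}(S)=H\oplus H .
$$

\begin{lem}\label{Lem:Kernels}
The kernel of the restriction from $H^3_{\rig}(S^\circ)$ to $H^3_{\rig}(U)$ is $H\oplus0$. The kernel of the restriction to $H^3_{\rig}(V_n)$ is $\{(h,f^n_*h)\mid h\in H\}$.
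\end{lem}

\begin{proof}
Let $\gamma=(\mathrm{id},u)\colon C\rightarrow S$ be the graph of a morphism $u\colon C\rightarrow C$. By the Gysin sequence, the classes which vanish on the complement of the graph are those of the form $\gamma_*h=(h,u_*h)$. If $u$ is constant, then $u_*$ is zero on $H$.
\end{proof}

The next theorem implies part (a) of the main result. It shows moreover that it does not help to ask for affine vanishing only up to a fixed power of $p$.

\begin{thm}\label{Thm:NoGo}
Let $\cH$ be an integral structure on $S$. Assume that there is an $m\geqslant0$ such that $p^m\cH^3(V)=0$ for all affine open $V\subset S$. Then $\Lambda^3(S^\circ)$ is not finitely generated over $W$.
\end{thm}

\begin{proof}
Let $\Lambda_1,\Lambda_2\subset H$ be the two projections of $\Lambda^3(S^\circ)\subset H\oplus H$. Both span $H$. We claim that
\begin{equation}\label{eq:inclusion}
p^m\Lambda_2\subset f^n_*\Lambda_1\qquad\text{for all }n\geqslant1 .
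\end{equation}
Take $\alpha\in\cH^3(S^\circ)$, with image $(a,b)$ in $H\oplus H$. By Lemma \ref{Lem:Cover} there is an exact sequence
$$
\cH^3(S^\circ)\rightarrow\cH^3(U)\oplus\cH^3(V_n)\rightarrow\cH^3(U\cap V_n)
$$
whose last term is killed by $p^m$. Hence some $\beta\in\cH^3(S^\circ)$ restricts to $p^m\alpha$ on $U$ and to $0$ on $V_n$. By Lemma \ref{Lem:Kernels}, the second condition shows that the image of $\beta$ is $(h,f^n_*h)$ for some $h$, which then lies in $\Lambda_1$. The first condition shows that $f^n_*h=p^mb$. This proves \eqref{eq:inclusion}.

If $\Lambda^3(S^\circ)$ were finitely generated, then $\Lambda_1$ and $\Lambda_2$ would be lattices in $H$. The inclusion \eqref{eq:inclusion} would then bound the $p$-adic valuation of $\det(f^n_*|H)$ from above, independently of $n$. But this determinant is $q^{gn}$.
\end{proof}

The theorem says something about the theories that are known to be finitely generated on surfaces.

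\begin{cor}
The groups $H^3_{\mathrm{cris}}((V,\overline V)/W)$, where $V$ runs through the affine open subsets of $S$ and $\overline V$ is a projective compactification of $V$ with simple normal crossing boundary, are torsion groups of unbounded exponent.
\end{cor}

\begin{proof}
Such compactifications exist for all open subsets of $S$. By \cite{AHI}, their log crystalline cohomology is the restriction of a theory with Nisnevich descent whose rationalisation is rigid cohomology. It is thus a finitely generated integral structure on $S$, and Theorem \ref{Thm:NoGo} applies.
\end{proof}

The same configuration rules out theories with torsion coefficients, whether or not they lift to characteristic zero. The statement is in the spirit of Serre's observation that there is no Weil cohomology with rational coefficients in characteristic $p$.

\begin{prop}
Let $\cH$ be a cohomology theory on smooth $k$-varieties, with coefficients in a field of characteristic $p$, which has Mayer--Vietoris and Gysin sequences. Assume that on projective varieties it is a Weil cohomology, that is, finite-dimensional with K\"unneth formula, Poincar\'e duality and cycle classes, and that its Gysin maps are dual to pull-back. Then $\cH^3(V)\neq0$ for some smooth affine surface $V$.
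\end{prop}

\begin{proof}
Suppose the contrary, and take for $C$ an ordinary elliptic curve over $\bF_p$. Lemma \ref{Lem:Kernels} holds for $\cH$ with the same proof. The argument for \eqref{eq:inclusion} then shows that $f_*$ is surjective on $\cH^1(C)$, so that $f^*$ is bijective. On the other hand $f^*$ multiplies the Poincar\'e pairing by $\deg f=p=0$. Hence $\cH^1(C)=0$. The Lefschetz trace formula now gives $\#C(\bF_p)\equiv1\pmod p$, which contradicts the ordinarity of $C$.
\end{proof}

\begin{rem}
Enlarging the coefficients does not remove the obstruction. The proof of Theorem \ref{Thm:NoGo} applies to the ring of integers of any rank one valued extension of $K$, and shows that $\Lambda^3(S^\circ)$ is unbounded. On the other hand, dimension two is needed, since log crystalline cohomology satisfies affine vanishing on curves.
\end{rem}

\section{Surjectivity of the trace of Frobenius}

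We now locate the unbounded part, for an arbitrary smooth affine variety.

An \emph{integral theory} assigns $W$-modules $\cH^i_Z(X)$, contravariantly, to the pairs consisting of a smooth quasi-projective $k$-scheme $X$ and a closed subset $Z$. We omit the support when $Z=X$. It comes with natural long exact sequences
$$
\cdots\rightarrow\cH^i_Z(X)\rightarrow\cH^i(X)\rightarrow\cH^i(X\setminus Z)\rightarrow\cH^{i+1}_Z(X)\rightarrow\cdots
$$
and with natural isomorphisms $\cH^i_Z(X)\otimes_WK\cong H^i_{Z,\rig}(X)$ compatible with them. We write $\Lambda^i_Z(X)$ for the image of $\cH^i_Z(X)$ in rigid cohomology, and we impose three conditions.
\begin{itemize}
\item[(E)] If $e\colon X'\rightarrow X$ is \'etale and restricts to an isomorphism $e^{-1}(Z)\rightarrow Z$, then $e^*\colon\cH^i_Z(X)\rightarrow\cH^i_{e^{-1}(Z)}(X')$ is bijective.
\item[(P)] If $X$ is affine and $\pi\colon P\rightarrow X$ is the projective bundle of a vector bundle of rank $r+1$, then $\pi_*\Lambda^{i+2r}(P)=\Lambda^i(X)$.
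\item[(T)] Let $X^{(p)}$ be the base change of $X$ along the Frobenius of $k$. The semilinear base change map $H^i_{\rig}(X)\rightarrow H^i_{\rig}(X^{(p)})$ sends $\Lambda^i(X)$ into $\Lambda^i(X^{(p)})$.
\end{itemize}
Condition (E) expresses Nisnevich descent, and it yields Mayer--Vietoris sequences in the usual way. Condition (P) is a weak form of the projective bundle formula. Condition (T) is empty for $k=\bF_p$. We assume neither homotopy invariance nor purity, both of which fail for $W^\dagger\Omega^\bullet$.

\begin{prop}\label{Prop:Trace}
Let $\cH$ be an integral theory with affine vanishing. Let $X$ be a smooth affine variety of dimension $d$, and let $F\colon X\rightarrow X^{(p)}$ be its relative Frobenius. Then
$$
\Lambda^d(X^{(p)})\subset F_*\Lambda^d(X).
$$
\end{prop}

The proof uses the fact that one half of purity is automatic.

\begin{lem}\label{Lem:Residue}
Let $\cH$ be an integral theory, and let $\iota\colon Z\rightarrow Y$ be a closed immersion of smooth affine varieties of codimension $c$. Then
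$$
\Lambda^{j+2c}_Z(Y)\subset\iota_!\Lambda^j(Z)\qquad\text{for all }j.
$$
\end{lem}

\begin{proof}
Since $Z$ is smooth and affine, its identity extends to a retraction onto $Z$ from the henselisation of $Y$ along $Z$ \cite{Elkik}. The retraction is defined on some affine \'etale $Y'\rightarrow Y$ which is an isomorphism over $Z$. Let $I$ be the ideal of $Z$ in $Y'$. Through the retraction it is an $\mathcal{O}(Z)$-module, and $I\rightarrow I/I^2$ has an $\mathcal{O}(Z)$-linear section because $I/I^2$ is projective. The section defines a morphism
$$
Y'\rightarrow\mathcal{N}=\Spec\Sym(I/I^2)
$$
which is \'etale along $Z$ and identifies $Z$ with the zero section. After replacing $Y'$ by an open neighbourhood of $Z$, the morphism is \'etale and the preimage of the zero section is exactly $Z$.

Let $\pi\colon\overline{\mathcal{N}}\rightarrow Z$ be the projective completion of $\mathcal{N}$, and let $s$ be the zero section. By (E), pull-back gives identifications
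$$
\Lambda_Z^{j+2c}(Y)=\Lambda_Z^{j+2c}(Y')=\Lambda_Z^{j+2c}(\overline{\mathcal{N}}),
$$
and these respect the Gysin isomorphisms. So if $\iota_!a\in\Lambda_Z^{j+2c}(Y)$, then $s_*a\in\Lambda^{j+2c}(\overline{\mathcal{N}})$. By (P), the class $a=\pi_*s_*a$ lies in $\Lambda^j(Z)$.
\end{proof}

\begin{lem}\label{Lem:Union}
Assume affine vanishing. If a smooth variety $Y$ is the union of $N\geqslant1$ affine open subsets, then $\cH^j(Y)=0$ for $j\geqslant\dim Y+N$.
\end{lem}

\begin{proof}
Write $Y=Y_1\cup Y_2$, with $Y_1$ affine and $Y_2$ a union of $N-1$ affine open subsets. Then $Y_1\cap Y_2$ is also a union of $N-1$ affine open subsets. The claim follows by induction from the Mayer--Vietoris sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Trace}]
Choose a closed immersion $y=(y_1,\dots,y_N)\colon X\rightarrow\bA^N$ with $N\geqslant1$, and write $y_j^p=F^*g_j$ with $g_j\in\mathcal{O}(X^{(p)})$. Put $P=X^{(p)}\times\bP^N$, with projection $\pi$ to $X^{(p)}$, and consider
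$$
\iota=(F,y)\colon X\longrightarrow X^{(p)}\times\bA^N\subset P .
$$
As $F$ is finite, $\iota$ is a closed immersion into $P$. Its codimension is $N$. Its image $Z$ is, as a set, the common zero locus of the $N$ forms
$$
T_j^p-g_jT_0^p\qquad(1\leqslant j\leqslant N).
$$
Indeed, these forms vanish on $Z$, and over each geometric point of $X^{(p)}$ both $Z$ and the zero locus consist of a single point.

The non-vanishing locus of each form is affine, of dimension $d+N$. Hence $\cH^{d+2N}(P\setminus Z)=0$ by Lemma \ref{Lem:Union}, and
\begin{equation}\label{eq:onto}
\cH^{d+2N}_Z(P)\longrightarrow\cH^{d+2N}(P)
\end{equation}
is surjective.

Now let $a\in\Lambda^d(X^{(p)})$. By (P) we have $a=\pi_*b$ with $b\in\Lambda^{d+2N}(P)$. By \eqref{eq:onto} and (E), the class $b$ comes from
$$
\Lambda^{d+2N}_Z(P)=\Lambda_Z^{d+2N}(X^{(p)}\times\bA^N).
$$
Lemma \ref{Lem:Residue} shows that $b=\iota_*a'$ for some $a'\in\Lambda^d(X)$. Therefore $a=\pi_*\iota_*a'=F_*a'$.
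\end{proof}

It remains to translate this into slopes.

\begin{lem}\label{Lem:Slopes}
Let $(V,\varphi)$ be an $F$-isocrystal over $k$, and let $\Lambda\subset V$ be a $W$-submodule which spans $V$ and is stable under $\Phi=p^{-i}\varphi$. Then $\Lambda$ contains $V_{<i}$.
\end{lem}

\begin{proof}
The module $\Lambda$ contains a lattice, so it is a neighbourhood of $0$. For $v\in V_{<i}$ the sequence $\Phi^{-n}v$ tends to $0$. Thus $\Phi^{-n}v\in\Lambda$ for some $n$, and $v\in\Phi^n\Lambda\subset\Lambda$.
\end{proof}

\begin{thm}\label{Thm:Lower}
Let $\cH$ be an integral theory with affine vanishing, and let $X$ be a smooth affine variety of dimension $d$. Then $\Lambda^d(X)$ is stable under $p^{-d}\varphi$ and contains $H^d_{\rig}(X)_{<d}$.
\end{thm}

\begin{proof}
The Frobenius $\varphi$ is the base change map of (T) followed by $F^*$. In particular $F^*$ is bijective, and $F_*F^*=p^d$ gives $F_*^{-1}=p^{-d}F^*$. Proposition \ref{Prop:Trace} thus says that $p^{-d}F^*$ sends $\Lambda^d(X^{(p)})$ into $\Lambda^d(X)$. Together with (T) this proves the first assertion, and Lemma \ref{Lem:Slopes} gives the second.
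\end{proof}

\begin{rem}
The theorem extends to a smooth variety $X$ of dimension $d$ which is covered by $r+1$ non-empty affine open subsets $U_0,\dots,U_r$. By Lemma \ref{Lem:Union}, the iterated Mayer--Vietoris boundary map $\cH^d(U_0\cap\dots\cap U_r)\rightarrow\cH^{d+r}(X)$ is surjective. Rationally it commutes with $\varphi$, so $\Lambda^{d+r}(X)$ contains $H^{d+r}_{\rig}(X)_{<d}$.
\end{rem}

\section{An optimality result}

In this section we compute $\Lambda^i_{\MW}(X)$ and compare it with the bound just obtained. We abbreviate $\widetilde\Omega^i_{A^\dagger/W}$ to $\Omega^i$.

Let $\varphi$ be a lift of the absolute Frobenius to $A^\dagger$, semilinear for the Frobenius $\sigma$ of $W$. On $\Omega^1$ it is divisible by $p$, so $\Phi=p^{-i}\varphi$ is defined on $\Omega^i$. These operators satisfy $d\Phi=p\Phi d$, and therefore preserve closed forms. Lemma \ref{Lem:Slopes} gives
\begin{equation}\label{eq:easy}
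\Lambda^i_{\MW}(X)\supset H^i_{\rig}(X)_{<i}.
\end{equation}
That small slopes obstruct finite generation for this complex goes back to Ertl and Shiho \cite{ErtlShiho}. Our task is to show that nothing else does.

We first treat varieties which are finite \'etale over an affine space. The proof rests on the fact that Dwork's operator $\psi$ improves convergence, as in \cite{Monsky}.

\begin{prop}\label{Prop:Special}
Let $X$ be finite \'etale over $\bA^d$. Then the slopes of $H^i_{\rig}(X)$ are at most $i$, and the projection of $\Lambda^i_{\MW}(X)$ to $H^i_{\rig}(X)_i$ is finitely generated.
\end{prop}

\begin{proof}
Let $R=W[x_1,\dots,x_d]^\dagger$, with $\varphi(x_j)=x_j^p$. The pair $(R,pR)$ is henselian \cite{Etesse}. We may therefore take $A^\dagger$ finite \'etale over $R$, and $\varphi$ extends uniquely to $A^\dagger$. The map $R\otimes_{\varphi,R}A^\dagger\rightarrow A^\dagger$ of finite projective $R$-modules is bijective modulo $p$, hence bijective. Consequently
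$$
\Omega^i=\bigoplus_{v,J}\varphi(A^\dagger)\,x^v\,dx_J,
$$
where $v\in\{0,\dots,p-1\}^d$ and $J\subset\{1,\dots,d\}$ has $i$ elements.

In a first step we define $\psi$. Give the summand indexed by $(v,J)$ the weight $v+1_J\in(\mathbb{Z}/p)^d$, where $1_J$ is the indicator vector of $J$. The differential preserves weights. The formula
$$
\Phi(a\,dx_J)=\varphi(a)\,x^{(p-1)1_J}dx_J
$$
shows that $\Phi$ is a bijection from $\Omega^i$ onto its part of weight zero. Let $\psi$ be the projection to this part, followed by $\Phi^{-1}$. Then
$$
\psi\Phi=\mathrm{id},\qquad\psi d=p\,d\psi,\qquad\psi(\varphi(a)\omega)=a\,\psi(\omega).
$$
So $\psi$ preserves closed forms and exact forms, and it induces $p^i\varphi^{-1}$ on $H^i_{\rig}(X)$.

In a second step we estimate the iterates of $\psi$. By the Quillen--Suslin theorem and Nakayama's lemma, each $\Omega^j$ is free over $R$. Fix bases, and call that of $\Omega^i$ $e_1,\dots,e_s$. For $\tau>1$ let $\Omega^j_\tau\subset\Omega^j\otimes K$ be the Banach space of forms whose coordinates converge on the closed polydisc of radius $\tau$, with the Gauss norm $|\cdot|_\tau$. The union of these spaces is $\Omega^j\otimes K$. The elements of $\Omega^j$ have $|\cdot|_1\leqslant1$, so by logarithmic convexity
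\begin{equation}\label{eq:convex}
|\eta|_{\tau^t}\leqslant|\eta|_\tau^t\qquad\text{for }\eta\in\Omega^j\cap\Omega^j_\tau\text{ and }0<t\leqslant1 .
\end{equation}

Choose $\rho>1$ and $M\geqslant1$ such that the finitely many forms $\psi(x^ve_l)$ lie in $\Omega^i_\rho$ and have norm at most $M$ there. As $\psi$ is $p$-adically continuous, we have
$$
\psi\Bigl(\sum_{u,v,l}c_{u,v,l}\,x^{pu+v}e_l\Bigr)=\sum_{u,v,l}\sigma^{-1}(c_{u,v,l})\,x^u\,\psi(x^ve_l).
$$
With \eqref{eq:convex} it follows that, for $0<t\leqslant1$, the operator $\psi$ maps $\Omega^i_{\rho^{t/p}}$ to $\Omega^i_{\rho^t}$ with norm at most $M^t$. Any $\omega\in\Omega^i$ lies in $\Omega^i_{\rho^{1/p^n}}$ for large $n$, and by \eqref{eq:convex} its norm there is eventually at most $2$. Since $1+p^{-1}+p^{-2}+\cdots\leqslant2$, we obtain
\begin{equation}\label{eq:bound}
|\psi^n\omega|_\rho\leqslant2M^2\qquad\text{for all sufficiently large }n.
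\end{equation}
Here neither $\rho$ nor $M$ depends on $\omega$.

In a third step we pass to cohomology. Let $B\subset\Omega^i_\rho$ be the Banach space of closed forms. The class map $B\rightarrow H^i_{\rig}(X)$ is bounded, by the following standard argument (compare \cite{GK}). Choose a sequence $\tau_m$ decreasing to $1$, and let
$$
G_m=\{\eta\in\Omega^{i-1}_{\tau_m}\mid d\eta\in\Omega^i_\rho\}.
$$
This is a Banach space for the norm $\max(|\eta|_{\tau_m},|d\eta|_\rho)$. The kernel of the class map is $\bigcup_mdG_m$, and it has a finite-dimensional complement $B'$ in $B$. By Baire's theorem, one of the maps $G_m\oplus B'\rightarrow B$ has non-meagre image. By the open mapping theorem it is surjective and open. Hence the projection $B\rightarrow B'$ is bounded, as required.

Combining this with \eqref{eq:bound}, we find a lattice $L\subset H^i_{\rig}(X)$ with the following property: for every $a\in\Lambda^i_{\MW}(X)$ one has
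$$
a\in(p^{-i}\varphi)^nL\qquad\text{for all sufficiently large }n .
$$
On the part of slopes greater than $i$, the operators $(p^{-i}\varphi)^n$ tend to zero uniformly on bounded sets. So the component of $a$ in that part vanishes. As $\Lambda^i_{\MW}(X)$ spans $H^i_{\rig}(X)$, there are no such slopes. Finally, the projection of $L$ to $H^i_{\rig}(X)_i$ is contained in a lattice stable under $p^{-i}\varphi$, and this lattice contains the projection of every $a$.
\end{proof}

\begin{thm}\label{Thm:MW}
Let $X$ be a smooth affine variety and $i\geqslant0$. Then $L^i=\Lambda^i_{\MW}(X)\cap H^i_{\rig}(X)_i$ is a finitely generated lattice in $H^i_{\rig}(X)_i$, and
$$
\Lambda^i_{\MW}(X)=H^i_{\rig}(X)_{<i}\oplus L^i .
$$
\end{thm}

\begin{proof}
By a theorem of Kedlaya \cite{Kedlaya}, every smooth variety over $k$ has a dense open subset which is finite \'etale over an affine space. Let $U\subset X$ be such a subset. By noetherian induction, $Z=X\setminus U$ has a filtration by closed subsets whose successive differences $Z_\alpha$ are also varieties finite \'etale over affine spaces. Let $c_\alpha\geqslant1$ be the codimension of $Z_\alpha$ in $X$.

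By the Gysin isomorphisms, every slope of $H^i_{Z,\rig}(X)$ is of the form $c_\alpha+\lambda$, where $\lambda$ is a slope of $H^{i-2c_\alpha}_{\rig}(Z_\alpha)$. By Proposition \ref{Prop:Special} it is at most $i-c_\alpha$, hence less than $i$. The restriction $H^i_{\rig}(X)\rightarrow H^i_{\rig}(U)$ is therefore injective on the part of slopes at least $i$. It sends $\Lambda^i_{\MW}(X)$ into $\Lambda^i_{\MW}(U)$, by the functoriality proved in \cite{ErtlSprang}.

Both conclusions of Proposition \ref{Prop:Special} thus pass from $U$ to $X$. By \eqref{eq:easy}, the projection of $\Lambda^i_{\MW}(X)$ to the part of slope $i$ equals $L^i$, and the decomposition follows.
\end{proof}

To speak of optimality, we should check that the competitor is admissible.

\begin{lem}\label{Lem:IsTheory}
The groups $H^i_Z(X,W^\dagger\Omega^\bullet)$ form an integral theory with affine vanishing.
\end{lem}

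\begin{proof}
The rational comparison with rigid cohomology is proved in \cite{DLZ}. Affine vanishing follows from the theorem of Ertl and Sprang, and (T) from the functoriality of $W^\dagger\Omega^\bullet$.

A map of complexes of $W$-modules is a quasi-isomorphism as soon as it becomes one after $\otimes_WK$ and after $\otimes^L_Wk$. On affine open subsets, the quasi-isomorphism $\widetilde\Omega^\bullet_{A^\dagger/W}\rightarrow W^\dagger\Omega^\bullet_{\bar A}$ of \cite{ErtlSprang} is a map of $p$-torsion free complexes, compatible with the projections to $\Omega^\bullet_{\bar A/k}$. So $W^\dagger\Omega^\bullet\otimes^L_Wk$ is the de~Rham complex. Rigid cohomology and de~Rham cohomology both satisfy \'etale excision, and this gives (E).

Both also satisfy the projective bundle formula, and their first Chern classes are induced by the overconvergent one \cite{Ertl}. Hence the formula holds for $W^\dagger\Omega^\bullet$. This gives (P), because $\pi_*$ extracts the coefficient of $c_1(\mathcal{O}(1))^r$.
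\end{proof}

\begin{thm}
Let $X$ be a smooth affine variety of dimension $d$. For every integral theory with affine vanishing there is a $c\geqslant0$ such that
$$
p^c\Lambda^d_{\MW}(X)\subset\Lambda^d(X).
$$
Moreover, the following are equivalent.
\begin{enumerate}
\item In some integral theory with affine vanishing, $\cH^d(X)$ is finitely generated modulo torsion.
\item The module $H^d_{\MW}(X/W)$ is finitely generated modulo torsion.
\item All slopes of $H^d_{\rig}(X)$ are equal to $d$.
\end{enumerate}
\end{thm}

\begin{proof}
The module $\Lambda^d(X)$ contains $H^d_{\rig}(X)_{<d}$ by Theorem \ref{Thm:Lower}. It spans $H^d_{\rig}(X)$, so it contains $p^cL^d$ for some $c$. The inclusion now follows from Theorem \ref{Thm:MW}. Theorem \ref{Thm:Lower} shows that (a) implies (c), Theorem \ref{Thm:MW} that (c) implies (b), and Lemma \ref{Lem:IsTheory} that (b) implies (a).
\end{proof}

\begin{rem}
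The loss of finiteness occurs even for open subsets of the plane. Let $X\subset\bA^2$ be the complement of the affine Weierstrass model of an elliptic curve. By the Gysin sequence, the slopes of $H^2_{\rig}(X)$ are $1,2$ if the curve is ordinary, and $\frac32,\frac32$ if it is supersingular. In the supersingular case, every integral theory with affine vanishing has $\cH^2(X)/\text{torsion}\cong K^2$.
\end{rem}

\end{document}
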